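\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,natbib}
\usepackage[margin=1in]{geometry}
\newcommand{\mP}{\mathbb{P}}
\newcommand{\mE}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\DH}{}
\renewcommand{\DH}{\mathcal{D}_{\mathrm{H}}}
\newcommand{\DTV}{\mathcal{D}_{\mathrm{TV}}}
\newcommand{\indep}{\perp\!\!\!\perp}
\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\title{A short proof of the validity of local permutation tests}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A local permutation test assesses whether $X$ and $Y$ are independent given $Z$ by
shuffling $Y$ within bins of $Z$. Kim, Neykov, Balakrishnan and Wasserman bounded its
type~I error, for every binning-based statistic, under Hellinger and R\'enyi smoothness
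conditions. We give a short proof of this theorem in full, with explicit constants. The
proof rests on one inequality for $L_2$ norms, which follows in three lines from
Cauchy--Schwarz and the triangle inequality. It needs neither the convexity calculation
of the original proof nor the decomposition of permutations used in later work. We also
reduce the matching lower bound to a computation with a $2\times2$ table, which applies
to both fixed and Poisson sample sizes.
\end{abstract}

\section{Introduction}

Without assumptions on the null distributions, conditional independence (CI) given a
continuous variable cannot be tested with nontrivial power \citep{shah}. A natural
assumption is that the laws of $X$ and of $Y$ given $Z=z$ change slowly with $z$. One may
then cut the range of $Z$ into bins of diameter $h$ and calibrate a statistic by permuting
$Y$ inside each bin. This is the \emph{local permutation test}. It is not exact, because
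the variation of $Z$ inside a bin makes $X$ and $Y$ slightly dependent there.

The central theorem of \citet{knbw}, henceforth KNBW, measures this effect. Under a
Lipschitz condition in the Hellinger distance of order $\gamma$, the type~I error with
$n$ observations exceeds the nominal level by $O(\sqrt n\,h^{\min\{\gamma,2\}})$,
whatever the statistic (their Theorem~2). Their Theorem~3 is the analogue for R\'enyi
divergences, and their Theorem~4 shows that the resulting conditions on $h$ cannot be
relaxed. Our purpose is to prove these statements by simpler means. We do not revisit
their hardness and power results.

\subsection{Related work}

Two proofs of the validity theorem are known to us.
\begin{itemize}
\item \textbf{Convexity.} KNBW compare the law of a binned observation with the law that
has the same marginals in each bin and is conditionally independent. The difficulty lies
in their Lemma~3, which bounds the Hellinger distance between these two laws. They pass
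to a $\chi^2$-type ratio, show that a rational function of three variables is convex by
computing its Hessian, apply Jensen's inequality to this function and then to a second
one, and convert back to Hellinger distances. Orders $\gamma>2$ are reached by iterating
a further inequality over dyadic ranges.

\item \textbf{Transpositions.} \citet{chb} prove a more general result, which is
conditional on $Z_1,\dots,Z_n$ and allows data-dependent bins. In total variation, they
symmetrize the data in each bin, factor a permutation into transpositions, and bound the
effect of each transposition by a product of two distances. Their appendix gives
Hellinger and R\'enyi versions (Theorem~9, Corollaries~3 and~4), from which they recover
the bounds of KNBW. Our comparison rests on the outline in their Section~3.1.2 and not on
the details of that appendix.
\end{itemize}
We keep the comparison law of KNBW. The idea of bounding the error by a \emph{product}
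of two distances is present in both papers. Our main lemma starts from the classical
identity of Korkine, $2\,\mathrm{Cov}(F,G)=\mE[(F-F')(G-G')]$, and we claim no priority
for so elementary an inequality. Comparisons between Hellinger distances of different
orders are also classical \citep{kamps,steerneman}; we prove the ones we need.

For the lower bound we use essentially the distributions of KNBW. Controlling a
permutation $p$-value by a second moment follows \citet{kbw} and \citet{bks}, and the
latter also express their statistic through cell counts. Poissonization was removed from
the related power results by \citet{knbw2}.

\subsection{Our contributions}

\begin{itemize}
\item \textbf{Validity (Section~\ref{sec:validity}).} We replace the convexity argument
by Lemma~\ref{lem:key}, applied to square roots of densities. The proof never leaves the
Hellinger distance, and it uses no fact about permutations beyond the exactness of the
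ordinary permutation test. It covers every order $\gamma$ and does not require the
statistic to be symmetric.

\item \textbf{Lower bounds (Section~\ref{sec:lower}).} We prove the converse for the same
statistic as KNBW. Their proof imports moment bounds for U-statistics from three earlier
papers. Ours uses the variance of a hypergeometric distribution and Markov's inequality.
\end{itemize}

\subsection{Organization}

Section~\ref{sec:prelim} defines the test and the distances. Section~\ref{sec:main}
states the results, and Section~\ref{sec:disc} discusses their scope. The proofs are in
Appendix~\ref{app:proofs}, with two auxiliary lemmas in Appendix~\ref{app:aux}. The
validity theorem needs only Appendices~\ref{app:key}--\ref{app:thm} and~\ref{app:compare}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}

The observations $(X_i,Y_i,Z_i)$, $i\le n$, are i.i.d.\ from $P$, and $\mathcal P_0$ is
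the set of $P$ under which $X\indep Y\mid Z$. As in KNBW, the conditional laws $P_{X|z}$
and $P_{Y|z}$ have densities $p_{X|Z}(x|z)$ and $p_{Y|Z}(y|z)$ with respect to
$\sigma$-finite base measures, which we omit from integrals. For a real random variable
$\xi$, write $\|\xi\|=(\mE\xi^2)^{1/2}$.

\subsection{Local permutation procedure}

Fix a measurable partition $B_1,\dots,B_M$ of the range of $Z$, and set $\widetilde Z=m$
when $Z\in B_m$. Given a distance $\delta$ on that range, let
\[
h=\max_m\sup_{z,z'\in B_m}\delta(z,z').
\]
A binning-based statistic $T$ is any measurable real function of
$(X_i,Y_i,\widetilde Z_i)_{i\le n}$. Let $\Pi$ be the group of permutations $\pi$ with
$\widetilde Z_{\pi(i)}=\widetilde Z_i$ for all $i$, and let $T^\pi$ be the statistic
computed with $Y_{\pi(i)}$ in place of $Y_i$. The test at level $\alpha\in(0,1)$ is
\[
\phi_n=\one(p_{\mathrm{perm}}\le\alpha),\qquad
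p_{\mathrm{perm}}=\frac1{|\Pi|}\sum_{\pi\in\Pi}\one(T^\pi\ge T).
\]

\subsection{Probability metrics}

For laws $P,Q$ with densities $p,q$, the Hellinger distance of order $\gamma\ge1$ and the
R\'enyi divergence of order $\gamma>0$ are
\[
\cD_{\gamma,\mathrm H}(P,Q)=\Bigl(\frac12\int|p^{1/\gamma}-q^{1/\gamma}|^\gamma\Bigr)^{1/\gamma},
\qquad
\cD_{\gamma,\mathrm R}(P\|Q)=\frac1{\gamma-1}\log\int p^\gamma q^{1-\gamma},
\]
where $\cD_{1,\mathrm R}$ means the Kullback--Leibler divergence. We write
$\DTV=\cD_{1,\mathrm H}$ and $\DH=\cD_{2,\mathrm H}$, so that $\DH^2=1-\int\sqrt{pq}$.
We use the standard fact that $\cD_{\gamma,\mathrm R}(P\|Q)$ is nondecreasing in $\gamma$
\citep[Theorem~3]{veh}.

\section{Validity under smoothness conditions}\label{sec:main}

\subsection{Smoothness conditions}

The null classes are those of KNBW.

\begin{definition}[Lipschitz classes]
The class $\mathcal P_{0,\mathrm H,\gamma}(L)$ consists of the $P\in\mathcal P_0$ such
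that, for all $z,z'$,
\[
\cD_{\gamma,\mathrm H}(P_{X|z},P_{X|z'})\le L\delta(z,z')
\quad\text{and}\quad
\cD_{\gamma,\mathrm H}(P_{Y|z},P_{Y|z'})\le L\delta(z,z').
\]
The class $\mathcal P_{0,\mathrm R,\gamma}(L)$ is defined in the same way with
$\cD_{\gamma,\mathrm R}^{1/2}$ in place of $\cD_{\gamma,\mathrm H}$.
\end{definition}

\subsection{Validity}\label{sec:validity}

Within a bin, the joint density of $(X,Y)$ is the mean of a product, while the product of
its marginals is a product of means. The following lemma compares their square roots.

\begin{lemma}[Norm of a product]\label{lem:key}
Let $\xi,\eta$ be real random variables with $\|\xi\|,\|\eta\|,\|\xi\eta\|<\infty$, and
let $(\xi',\eta')$ be an independent copy of $(\xi,\eta)$. Then
\[
\bigl|\,\|\xi\eta\|-\|\xi\|\,\|\eta\|\,\bigr|\le\|(\xi-\xi')(\eta-\eta')\|.
\]
\end{lemma}

Squaring and integrating this inequality gives a bound that holds for every null
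distribution.

\begin{proposition}[Type I error bound]\label{prop:main}
Let $P\in\mathcal P_0$, and let $Z'$ be a conditionally independent copy of $Z$ given
$\widetilde Z$. For every binning-based statistic,
\[
\mE_P[\phi_n]\le\alpha+2\sqrt n\,
\Bigl\{\mE\bigl[\DH^2(P_{X|Z},P_{X|Z'})\,\DH^2(P_{Y|Z},P_{Y|Z'})\bigr]\Bigr\}^{1/2}.
\]
\end{proposition}

Inserting the smoothness conditions yields Theorems~2 and~3 of KNBW.

\begin{theorem}[Validity]\label{thm:valid}
For every $n\ge1$, $\alpha\in(0,1)$, partition and binning-based statistic,
\begin{align*}
\sup_{P\in\mathcal P_{0,\mathrm H,\gamma}(L)}\mE_P[\phi_n]&\le
\begin{cases}
\alpha+2\sqrt n\,L^\gamma h^\gamma,&1\le\gamma\le2,\\[.3em]
\alpha+\tfrac{\gamma^2}{2}\sqrt n\,L^2h^2,&\gamma>2,
\end{cases}\\[.3em]
\sup_{P\in\mathcal P_{0,\mathrm R,\gamma}(L)}\mE_P[\phi_n]&\le
\alpha+\max\Bigl\{1,\frac{1-\gamma}{\gamma}\Bigr\}\sqrt n\,L^2h^2,\qquad\gamma>0.
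\end{align*}
\end{theorem}

\begin{remark}\leavevmode
\begin{itemize}
\item \textbf{Double-binning.} The proof is unchanged if $\Pi$ is replaced by a subgroup
determined by the bin labels. Taking the finer bins as the partition and the cyclic shifts
as the subgroup gives Proposition~1 of KNBW.
\item \textbf{One smooth conditional law.} Since $\DH\le1$, Proposition~\ref{prop:main}
remains informative when only one of $P_{X|z}$ and $P_{Y|z}$ is smooth. \citet{chb}
emphasize this double robustness in total variation.
\end{itemize}
\end{remark}

\subsection{Lower bounds}\label{sec:lower}

Now let $X$ and $Y$ take values in finite sets with at least two elements each. Let
$Z\in[0,1]$, with the Euclidean distance and $M$ intervals of length $h=1/M$ as bins. Put
\[
\psi_{ij}(x,y)=\one(X_i=x)\{\one(Y_i=y)-\one(Y_j=y)\}.
\]
If bin $m$ contains $\sigma_m\ge4$ observations, let $U_m$ be the average of
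$\sum_{x,y}\psi_{ij}(x,y)\psi_{kl}(x,y)$ over all quadruples $(i,j,k,l)$ of distinct
indices in that bin. The statistic of \citet{cdks} and \citet{nbw} is
\begin{equation}\label{eq:T}
T=\sum_{m:\,\sigma_m\ge4}\sigma_mU_m .
\end{equation}
KNBW study the Poissonized test $\phi_n^\dagger$. It draws $N\sim\mathrm{Pois}(n/2)$
independently of the data, accepts if $N>n$, and otherwise applies $\phi_N$ to a random
subsample of size $N$.

\begin{theorem}[Lower bounds]\label{thm:lower}
Fix $\alpha,\beta\in(0,1)$ and let $h=h_n\to0$. Consider either
\begin{itemize}
\item[(a)] $\mathcal P(L)=\mathcal P_{0,\mathrm H,\gamma}(L)$ with $1\le\gamma\le2$, and
$\sqrt n\,h^\gamma\to\infty$; or
\item[(b)] $\mathcal P(L)=\mathcal P_{0,\mathrm H,\gamma}(L)$ with $\gamma>2$ or
$\mathcal P(L)=\mathcal P_{0,\mathrm R,\gamma}(L)$ with $\gamma>0$, and
$\sqrt n\,h^2\to\infty$.
\end{itemize}
There is an $L$ depending only on $\gamma$ such that, for all large $n$, the tests based
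on \eqref{eq:T} satisfy
\[
\sup_{P\in\mathcal P(L)}\mE_P[\phi_n^\dagger]\ge1-\beta
\qquad\text{and}\qquad
\sup_{P\in\mathcal P(L)}\mE_P[\phi_n]\ge1-\beta .
\]
\end{theorem}

The first inequality is Theorem~4 of KNBW. The second is the version without
Poissonization, which they anticipated in the remark following that theorem.

\section{Discussion}\label{sec:disc}

Lemma~\ref{lem:key} explains the factor $h^2$. The dependence created by binning is
bounded by the product of two increments, one for each conditional law, and the lemma
expresses this directly for square roots of densities. The factor $\sqrt n$ comes from
the usual behavior of the Hellinger distance under products.

\medskip\noindent\textbf{Future directions.} Our argument averages over the position of
$Z$ in its bin. It therefore concerns fixed bins, as the theorem of KNBW does, and it does
not replace the conditional theory of \citet{chb}. We also do not know the best constant
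in Proposition~\ref{prop:main}.

\appendix

\section{Proofs of the main results}\label{app:proofs}

\subsection{Proof of Lemma~\ref{lem:key}}\label{app:key}

Put $u=\|\xi\eta\|=\|\xi'\eta'\|$ and $v=\|\xi\|\|\eta\|=\|\xi\eta'\|=\|\xi'\eta\|$.
By Cauchy--Schwarz and then the triangle inequality,
\begin{align*}
2|u^2-v^2|&=\bigl|\mE[(\xi^2-\xi'^2)(\eta^2-\eta'^2)]\bigr|\\
&\le\|(\xi-\xi')(\eta-\eta')\|\cdot\|\xi\eta+\xi'\eta'+\xi\eta'+\xi'\eta\|\\
&\le\|(\xi-\xi')(\eta-\eta')\|\cdot2(u+v).
\end{align*}
Divide by $2(u+v)$. If $u+v=0$, the claim is trivial. \qed

\subsection{Proof of Proposition~\ref{prop:main}}\label{app:prop}

Let $Q$ be the law of $(X,Y,\widetilde Z)$. Let $\widetilde Q$ be the law with the same
$(X,\widetilde Z)$ and $(Y,\widetilde Z)$ marginals under which
$X\indep Y\mid\widetilde Z$. Write $q_m$ and $\widetilde q_m$ for their conditional
densities of $(X,Y)$ given $\widetilde Z=m$.

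\medskip\noindent\textbf{Step 1. One observation.}
Condition on a bin $m$ of positive probability, so that $Z,Z'$ are i.i.d., and denote the
conditional expectation by $\mE_m$. For fixed $(x,y)$, set
\[
\xi=\sqrt{p_{X|Z}(x|Z)},\qquad\eta=\sqrt{p_{Y|Z}(y|Z)},
\]
and define $\xi',\eta'$ from $Z'$. Since $X\indep Y\mid Z$, we have
$\sqrt{q_m(x,y)}=\|\xi\eta\|$ and $\sqrt{\widetilde q_m(x,y)}=\|\xi\|\|\eta\|$. All three
norms are finite for almost every $(x,y)$, so Lemma~\ref{lem:key} gives
\[
\bigl(\sqrt{q_m(x,y)}-\sqrt{\widetilde q_m(x,y)}\bigr)^2
\le\mE_m[(\xi-\xi')^2(\eta-\eta')^2].
\]
On the right, the first factor depends on $x$ but not $y$, and the second on $y$ but not
$x$. Integrating over $(x,y)$ by Tonelli's theorem and averaging over $m$, we obtain
\begin{equation}\label{eq:one}
2\DH^2(Q,\widetilde Q)\le4\,\mE\bigl[\DH^2(P_{X|Z},P_{X|Z'})\,\DH^2(P_{Y|Z},P_{Y|Z'})\bigr].
\end{equation}

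\medskip\noindent\textbf{Step 2. The whole sample.}
This step combines two textbook facts \citep{hoeffding,lecam}, whose proofs we recall.

First, $\mE_{\widetilde Q^n}[\phi_n]\le\alpha$. Indeed, given the bin labels, the law
$\widetilde Q^n$ is invariant when the $Y_i$ are permuted by any $\pi\in\Pi$. Hence
$\mE_{\widetilde Q^n}[\phi_n]=\mE_{\widetilde Q^n}[\,|G|/|\Pi|\,]$, where $G$ is the set of
$\pi$ for which the permuted data lead to rejection. As $\Pi$ is a group, $\pi\in G$
means that $\#\{\pi':T^{\pi'}\ge T^\pi\}\le\alpha|\Pi|$. If $G$ is nonempty, applying this
to the $\pi\in G$ with the smallest $T^\pi$ shows that $|G|\le\alpha|\Pi|$.

Second, let $f,g$ be the densities of $Q^n,\widetilde Q^n$, and let
$\rho=1-\DH^2(Q,\widetilde Q)$, so that $\int\sqrt{fg}=\rho^n$. The test depends only on
the binned data, so Cauchy--Schwarz gives
\[
\mE_P[\phi_n]-\alpha\le\frac12\int|f-g|
\le\Bigl\{\int(\sqrt f-\sqrt g)^2\Bigr\}^{1/2}
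=\sqrt{2(1-\rho^n)}\le\sqrt{2n\,\DH^2(Q,\widetilde Q)}.
\]
Substituting \eqref{eq:one} completes the proof. \qed

\subsection{Proof of Theorem~\ref{thm:valid}}\label{app:thm}

The points $Z,Z'$ lie in the same bin, so $\delta(Z,Z')\le h$. By
Lemma~\ref{lem:compare} below, each squared distance in Proposition~\ref{prop:main} is at
most
\[
(Lh)^\gamma,\qquad\frac{\gamma^2}{4}(Lh)^2,\qquad
\frac12\max\Bigl\{1,\frac{1-\gamma}{\gamma}\Bigr\}(Lh)^2
\]
in the three respective cases. Multiplying by $2\sqrt n$ gives the stated bounds. \qed

\subsection{Proof of Theorem~\ref{thm:lower}}

Take $n$ large enough that $n\ge16$ and $h\le1/2$. Let $Z$ be uniform on the first bin
with probability $1-n^{-2}$, and uniform on $[0,1]$ otherwise. Label two values of $X$,
and two of $Y$, as $0$ and $1$. Given $Z=z$, let $X$ and $Y$ be independent Bernoulli
variables with mean $w(t)$, where $t=\min\{z,h\}$ and $w$ is chosen below. Conditionally
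on the first bin, $X$ and $Y$ then have common mean $\theta$ and covariance $\kappa$,
which are the mean and the variance of $w(t)$ for $t$ uniform on $[0,h]$.

\medskip\noindent\textbf{Case (a).} Take $w(t)=t^\gamma$. Then
\[
\theta=\frac{h^\gamma}{\gamma+1},\qquad
\frac{\kappa}{\theta^2}=\frac{\gamma^2}{2\gamma+1}\in\Bigl[\frac13,\frac45\Bigr],\qquad
\frac{\kappa^2}{\theta^2}\ge\frac{h^{2\gamma}}{81}.
\]
The derivatives of $w^{1/\gamma}$ and $(1-w)^{1/\gamma}$ are $1$ and
$-\{w/(1-w)\}^{1-1/\gamma}$. Both have absolute value at most one because $w\le1/2$, so
the distribution belongs to $\mathcal P_{0,\mathrm H,\gamma}(1)$.

\medskip\noindent\textbf{Case (b).} Take $w(t)=(1-h)/2+t\in[1/4,3/4]$. Then
\[
\theta=\frac12,\qquad\kappa=\frac{h^2}{12}\le\theta^2,\qquad
\frac{\kappa^2}{\theta^2}=\frac{h^4}{36}.
\]
For $\gamma>2$, the derivatives of $w^{1/\gamma}$ and $(1-w)^{1/\gamma}$ are at most
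$4/\gamma$ in absolute value, so the distribution belongs to
$\mathcal P_{0,\mathrm H,\gamma}(2)$. For the R\'enyi class, put $\tau=\max\{\gamma,2\}$.
The likelihood ratio $\Lambda=dP_{X|z}/dP_{X|z'}$ is at most $3$. Under $P_{X|z'}$ it has
mean one and variance at most $\frac{16}3(z-z')^2$. Taylor's theorem gives
\[
\Lambda^\tau\le1+\tau(\Lambda-1)+\tfrac12\tau(\tau-1)3^{\tau-2}(\Lambda-1)^2.
\]
Taking expectations and using $\log(1+x)\le x$, we find
\[
\cD_{\gamma,\mathrm R}(P_{X|z}\|P_{X|z'})\le\cD_{\tau,\mathrm R}(P_{X|z}\|P_{X|z'})
\le8\tau3^{\tau-3}(z-z')^2 .
\]
The same holds for $Y$, so $L=(8\tau3^{\tau-3})^{1/2}$ suffices.

\medskip\noindent\textbf{Conclusion.} In both cases $0<\kappa\le\theta^2$ and
$\lambda_n:=n\kappa^2/(4\theta^2)\to\infty$. Fix a sample size $N\in[n/4,n]$. With
probability at least $1-1/n$, all $N$ observations fall in the first bin. Given this
event, the pairs $(X_i,Y_i)$ are i.i.d., $T=NU_1$, and $\Pi$ is the full symmetric group.
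Lemma~\ref{lem:table} therefore gives
\[
\mE_P[1-\phi_N]\le\frac1n+\frac8{\sqrt{\lambda_n}}+\frac{24}{\alpha\lambda_n}\longrightarrow0,
\]
uniformly over $N\in[n/4,n]$. The choice $N=n$ proves the claim for $\phi_n$. By
Chebyshev's inequality, a $\mathrm{Pois}(n/2)$ variable lies outside $[n/4,n]$ with
probability at most $8/n$, which proves the claim for $\phi_n^\dagger$. \qed

\section{Auxiliary lemmas}\label{app:aux}

\subsection{Comparison of distances}\label{app:compare}

\begin{lemma}[Bounds on the Hellinger distance]\label{lem:compare}
For any two laws $P,Q$:
\begin{itemize}
\item[(i)] $\DH^2\le\cD_{\gamma,\mathrm H}^\gamma$ if $1\le\gamma\le2$;
\item[(ii)] $\DH^2\le\frac{\gamma^2}4\cD_{\gamma,\mathrm H}^2$ if $\gamma>2$;
\item[(iii)] $\DH^2\le\frac12\max\{1,\frac{1-\gamma}\gamma\}\,\cD_{\gamma,\mathrm R}$ if
$\gamma>0$.
\end{itemize}
\end{lemma}

\begin{proof}
For (i) and (ii), put $s=p^{1/\gamma}$ and $t=q^{1/\gamma}$, so that
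$2\DH^2=\int(s^{\gamma/2}-t^{\gamma/2})^2$.

(i) Since $\gamma/2\le1$, we have $|s^{\gamma/2}-t^{\gamma/2}|\le|s-t|^{\gamma/2}$.
Square and integrate.

(ii) By the mean value theorem, H\"older's inequality and $\int\max\{p,q\}\le2$,
\[
2\DH^2\le\frac{\gamma^2}4\int\max\{p,q\}^{1-2/\gamma}|s-t|^2
\le\frac{\gamma^2}4\,2^{1-2/\gamma}\bigl(2\cD_{\gamma,\mathrm H}^\gamma\bigr)^{2/\gamma}
=\frac{\gamma^2}2\cD_{\gamma,\mathrm H}^2.
\]

(iii) Put $\nu=\min\{\gamma,1/2\}$. H\"older's inequality gives
$\int p^\nu q^{1-\nu}=\int(\sqrt{pq})^{2\nu}q^{1-2\nu}\le(1-\DH^2)^{2\nu}$. Hence
$\cD_{\gamma,\mathrm R}\ge\cD_{\nu,\mathrm R}\ge\frac{2\nu}{1-\nu}\DH^2$.
\end{proof}

\subsection{The permutation test for a $2\times2$ table}

\begin{lemma}[Rejection in one bin]\label{lem:table}
Let $(X_i,Y_i)$, $i\le N$, be i.i.d.\ in $\{0,1\}^2$, where $N\ge4$. Suppose that both
coordinates have mean $\theta$ and that their covariance $\kappa$ lies in $(0,\theta^2]$.
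Put $\lambda=N\kappa^2/\theta^2$. Then the permutation $p$-value of $U_1$, with all
observations in one bin, satisfies
\[
\mP(p_{\mathrm{perm}}>\alpha)\le\frac8{\sqrt\lambda}+\frac{24}{\alpha\lambda}.
\]
\end{lemma}

\begin{proof}
Let $a,b,c,d$ count the outcomes $(1,1),(1,0),(0,1),(0,0)$. Put $r=a+b$, $s=a+c$ and
$D=ad-bc=Na-rs$.

\medskip\noindent\textbf{Step 1. The statistic.} Let $e_{ij}=(X_i-X_j)(Y_i-Y_j)$. For
$x,y\in\{0,1\}$ we have $\psi_{ij}(x,y)+\psi_{ji}(x,y)=(-1)^{x+y}e_{ij}$. Symmetrizing in
$i,j$ and in $k,l$ shows that $U_1$ is the average of $e_{ij}e_{kl}$ over distinct
indices. Now $e_{ij}=1$ if the two outcomes are $(1,1)$ and $(0,0)$, $e_{ij}=-1$ if they
are $(1,0)$ and $(0,1)$, and $e_{ij}=0$ otherwise. Counting quadruples gives
\[
6\binom N4U_1=a(a-1)d(d-1)+b(b-1)c(c-1)-2abcd=D^2-R,
\]
where $R=ad(a+d-1)+bc(b+c-1)$. In particular,
\[
0\le R\le N(ad+bc)\le N^2a+Nrs.
\]

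\medskip\noindent\textbf{Step 2. The $p$-value.} A uniform permutation $\pi$ fixes $r$
and $s$ and makes $a$ hypergeometric with mean $rs/N$. The formula for its variance gives
\[
\mE_\pi[(D^\pi)^2]=\frac{rs(N-r)(N-s)}{N-1}\le Nrs .
\]
Since $R^\pi\ge0$, Markov's inequality yields $p_{\mathrm{perm}}\le Nrs/(D^2-R)$ whenever
$D^2>R$. The test therefore rejects if
\begin{equation}\label{eq:reject}
D^2>V:=N^2a+2Nrs/\alpha .
\end{equation}

\medskip\noindent\textbf{Step 3. The data.} We have $\mE a=N(\theta^2+\kappa)\le2N\theta^2$
and $\mE[rs]=N^2\theta^2+N\kappa\le2N^2\theta^2$. Thus $\mE V\le6N^3\theta^2/\alpha$, and
\[
\mP(V\ge N^4\kappa^2/4)\le24/(\alpha\lambda).
\]
Next,
\[
\frac D{N^2}=\frac1N\sum_i(X_i-\theta)(Y_i-\theta)
-\Bigl(\frac rN-\theta\Bigr)\Bigl(\frac sN-\theta\Bigr).
\]
Each summand has mean $\kappa$ and second moment at most
$\mE[(X_1+\theta^2)(Y_1+\theta^2)]\le5\theta^2$. By Cauchy--Schwarz, the last product has
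expected absolute value at most $\theta/N$. Hence
\[
\mE\bigl|D/N^2-\kappa\bigr|\le\theta\sqrt{5/N}+\theta/N\le4\theta/\sqrt N,
\qquad\text{so}\qquad
\mP(D\le N^2\kappa/2)\le8/\sqrt\lambda .
\]
Outside these two exceptional events, \eqref{eq:reject} holds.
\end{proof}

\end{document}
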